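\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bs}{\mathord{!}}
\newcommand{\pa}{\mathord{\S}}
\newcommand{\fm}{\multimap}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\unf}[1]{{#1}{\downarrow}}
\newcommand{\code}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{problem}{Problem}

\title{Type inference in Light Affine Logic:\\
NP-complete for simple types, undecidable for system F terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Light Affine Logic (LAL) is a type system for the lambda-calculus whose
derivations of fixed depth normalize in polynomial time. For its subsystem DLAL,
Atassi, Baillot and Terui showed that one can decide in polynomial time whether
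a system F term has a decoration. For LAL itself, type inference was known to be
decidable in the propositional case; its complexity, and the decidability of
decoration at second order, were open. We adapt their description of boxes by
local conditions to LAL and answer both questions. Propositional typability is
NP-complete. Whether a Church typed system F term can be decorated in LAL is
undecidable, even for $\beta$-normal terms without type abstraction.
\end{abstract}

\section{Introduction}

Type systems derived from linear logic can certify that a functional program
admits a given complexity bound. The programmer writes an ordinary lambda-term,
and the certificate is a derivation that records where data may be duplicated.
For polynomial time the reference system of this kind is Girard's Light linear
logic \cite{Gir98}, usually taken in its affine form LAL \cite{AR02}.

\textbf{Inference.} Derivations are too detailed to be written by hand, so one
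wants to compute them. Two versions of this task have been studied. In the
\emph{propositional} version the input is an untyped term and types have no
quantifiers. At second order, typability is already undecidable for system F
\cite{Wel99}. One therefore starts from a term that is fully typed in F and
asks only for the modalities, that is, for a \emph{decoration}.

\textbf{Light logics.} LAL has two modalities, $\bs$ and $\pa$. Its
propositional inference problem was shown decidable by Baillot \cite{Bai04}.
Polynomial time algorithms were then found for two simpler systems: for
Elementary Affine Logic (EAL), which has one modality \cite{BT05}, and for
decoration in DLAL \cite{ABT06}, a subsystem of LAL where $\bs$ occurs only at
the head of argument types \cite{BT04}. This leaves open whether restricting LAL
was necessary for efficient inference. We show that it was:
\begin{enumerate}
\item typability in propositional LAL is NP-complete (Theorem~\ref{t-np});
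\item decoration of system F terms in LAL is undecidable
(Theorem~\ref{t-undec}).
\end{enumerate}

The method comes from \cite{ABT06}. Boxes are not searched for directly. They
are recovered from annotations of the syntax tree that satisfy a bracketing
condition and a bang condition. The annotations have an integer part, which says
how many modalities there are, and a boolean part, which says which ones. In
DLAL a word of modalities is described by one integer and one boolean, and the
boolean constraints can be solved first. In LAL a word carries one boolean for
each level, and the integers decide which booleans are related.

We give an exact characterization of this kind for propositional LAL. Its
conditions concern one level at a time, so all but linearly many levels can be
deleted, which gives membership in NP. The same conditions give the lower
bounds. The position of a subterm relative to one level encodes a truth value.
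With polymorphism, instantiation shifts words from one level to another, and
this is enough to encode multiplication.

\textbf{Related work.} The closest work is \cite{Bai02,Bai04}. The use of words
over $\{\bs,\pa\}$, ordered letter by letter, is taken from there. The algorithm
of \cite{Bai04} goes through a reformulation of LAL with subtyping. Our theorems
are about the standard rules (Figure~\ref{f-rules}); we make no claim about
variants with subtyping under arrows. We know of no earlier NP upper bound or
hardness result for LAL inference. The bracketing condition and the shape of our
Boxing lemma come from \cite{BT05,ABT06}. Unlike \cite{BT05}, we allow
derivations to share equal subterms; for EAL, sharing is treated in \cite{CR03}.

Undecidability results such as \cite{Wel99}, or \cite{CS11} for soft types, come
from the search for polymorphic types. Theorem~\ref{t-undec} has another cause,
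since its input already contains all these types.

\textbf{Notations.} Application is written $(M)N$. The size $|M|$ is the number
of subterm occurrences of $M$. Bound variables are distinct from each other and
from the free ones. The empty word is $\ep$, and $w[k]$ is the letter of $w$ at
position $k$, counting from $0$.

\section{From system F to LAL}

The types of LAL are given by
\[ A,B ::= \alpha \mid A\fm B \mid \bs A \mid \pa A \mid \forall\alpha.A. \]
The erasure $A^-$ is the system F type obtained by removing the modalities and
replacing $\fm$ by $\to$. The typing rules are in Figure~\ref{f-rules}; contexts
separated by a comma have disjoint variables. We read the rules in two ways. In
\emph{propositional LAL}, terms are untyped and $\forall$ is not used. In
\emph{second-order LAL}, terms are Church typed system F terms, and a variable
$x^T$ may only be declared with a type $A$ such that $A^-=T$.

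\begin{figure}[ht]
\centering
\fbox{$\begin{array}{cc}
\dfrac{}{x:A\vdash x:A}\ \text{(Id)} &
\dfrac{\Gamma\vdash N:A\quad \Delta,x:A\vdash M:B}{\Gamma,\Delta\vdash M[N/x]:B}\ \text{(Cut)}\\[3ex]
\dfrac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\la x.M:A\fm B}\ (\fm\text{i}) &
\dfrac{\Gamma\vdash M:A\fm B\quad\Delta\vdash N:A}{\Gamma,\Delta\vdash (M)N:B}\ (\fm\text{e})\\[3ex]
\dfrac{\Gamma\vdash M:A}{\Gamma,\Delta\vdash M:A}\ \text{(Weak)} &
\dfrac{\Gamma,x_1:\bs A,x_2:\bs A\vdash M:B}{\Gamma,x:\bs A\vdash M[x/x_1,x/x_2]:B}\ \text{(Cntr)}\\[3ex]
\dfrac{\Gamma\vdash M:A}{\bs\Gamma\vdash M:\bs A}\ (\bs\,\text{i})\ (*) &
\dfrac{\Gamma,\Delta\vdash M:A}{\bs\Gamma,\pa\Delta\vdash M:\pa A}\ (\pa\,\text{i})\\[3ex]
\dfrac{\Gamma\vdash M:A}{\Gamma\vdash\La\alpha.M:\forall\alpha.A}\ (\forall\text{i})\ (**) &
\dfrac{\Gamma\vdash M:\forall\alpha.A}{\Gamma\vdash (M)B^-:A[B/\alpha]}\ (\forall\text{e})\\[3ex]
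\multicolumn{2}{c}{(*)\ \Gamma\text{ has at most one variable.}\qquad
(**)\ \alpha\text{ is not free in }\Gamma.}
\end{array}$}
\caption{Typing rules of LAL}\label{f-rules}
\end{figure}

The rules ($\bs$\,i) and ($\pa$\,i) are the \emph{box} rules. The presentation
in \cite{BT04} restricts (Cut) to types $\bs A$ and $\pa A$. Our necessary
conditions cover the general rule, and the derivations that we build for our
algorithm and reductions use only the restricted one. So the results hold for
both presentations.

\begin{problem}[propositional typing]\label{p-prop}
Given an untyped term $M$, determine whether some judgement $\Gamma\vdash M:A$
is derivable in propositional LAL.
\end{problem}

\begin{problem}[decoration]\label{p-deco}
Given a system F term $M$, determine whether some judgement $\Gamma\vdash M:A$
is derivable in second-order LAL.
\end{problem}

Abstracting the free variables of $M$ does not change the answer. Indeed, if
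$\Gamma\vdash\la x.M:C$ then $\Gamma,x:A\vdash M:B$ for some $A,B$. This follows
by induction on the derivation, using ($\pa$\,i) for either box rule.

Every type has a unique form $wF$, where $w\in\{\bs,\pa\}^*$ is its \emph{word}
and its \emph{core} $F$ does not begin with a modality. We order the letters by
$\bs<\pa$. We write $w\le w'$ if $|w|=|w'|$ and $w[k]\le w'[k]$ for all $k$. We
write $wF\le w'F'$ if $w\le w'$ and $F=F'$.

\begin{lem}\label{l-coerce}
If $\Gamma\vdash M:A$ and $A\le B$, then $\Gamma\vdash M:B$.
\end{lem}
\begin{proof}
If $A\neq B$, derive $x:A\vdash x:B$ from (Id) on the common core by one box
rule for each letter, and apply (Cut).
\end{proof}

\section{Characterizing LAL typability}

In this section terms contain no type abstraction.

\subsection{Labelled terms}

A \emph{node} of $M$ is an occurrence of a subterm that is not a variable. A
\emph{labelling} of $M$ gives
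\begin{itemize}
\item to each variable $x$, free or bound, a \emph{declared type} $A_x$ (with
$A_x^-=T$ for a variable $x^T$);
\item to each node $u$ a word $s_u$, its \emph{stack};
\item to each subterm occurrence $u$ a type $\tau(u)$.
\end{itemize}
The stack $s_x$ of a variable is that of the abstraction that binds it, or $\ep$
if it is free. The \emph{depth} of an occurrence $u$ is $d(u)=|s_u|$.

Informally, $s_u$ lists the kinds of the boxes around $u$, outermost first, and
$\tau(u)$ is this list followed by the type of $u$ inside these boxes. Position
$k$ of a word is called \emph{level} $k$.

\subsection{Local typing condition}

This condition asks that for each occurrence $u$, with stack $s$, there be types
$A,B$ such that:
\[
\begin{array}{lll}
u=x: & \tau(u)=sA_x;\\
u=\la x.v: & \tau(u)=s(A_x\fm B), & \tau(v)\le sB;\\
u=(v)v': & \tau(u)=sB, & \tau(v)\le s(A\fm B),\quad \tau(v')\le sA;\\
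u=(v)T: & \tau(u)=s(B[A/\alpha]), & \tau(v)\le s\forall\alpha.B,\quad A^-=T.
\end{array}
\]
The right-hand side of each inequality is the \emph{required type} of that child
of $u$. Both $\tau(u)$ and the required types begin with $s$.

An occurrence $u$ is \emph{$k$-active} if the word of $\tau(u)$ has the letter
$\bs$ at level $k$. Since $\bs$ is the least letter, local typing gives:
\begin{quote}
(P) the children of a $k$-active node of depth $>k$ are $k$-active.
\end{quote}

\subsection{Boxing conditions}

\textbf{Bracketing condition.} Every node on the path from an abstraction
$\la x.v$ to an occurrence of $x$ has depth at least $d(x)$.

For example, take $f$ of declared type $\pa A\fm\pa B$. The term $\la x.(f)x$ is
locally typed with type $\pa(A\fm B)$ if the abstraction has stack $\pa$ and the
application has stack $\ep$. Bracketing rejects this labelling.

\textbf{Bang condition.} Let $u$ be a node of depth $>k$. Its \emph{$k$-exits}
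are the topmost occurrences below $u$ that have depth $\le k$. The condition is
that if $u$ is $k$-active, then all its $k$-exits are occurrences of the same
term. The \emph{strict} condition is that it then has at most one $k$-exit.

For example, take $g$ and $a$ of declared types $\bs(A\fm B)$ and $\bs A$. The
node $(g)a$ may have stack $\pa$. It may not have stack $\bs$, because $g$ and
$a$ are both $0$-exits.

\textbf{Contraction condition.} A variable $x$ is \emph{unshared} if no
non-variable term in which $x$ is free has two occurrences in $M$. The condition
is that if $x$ is unshared and occurs at least twice, then the word of $A_x$
contains $\bs$. The \emph{strict} condition is that $A_x$ begins with $\bs$ for
every $x$ that occurs at least twice.

A labelling is \emph{correct} if it satisfies the local typing, bracketing, bang
and contraction conditions. It is \emph{strict} if it also satisfies the two
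strict conditions.

\subsection{Correctness of the conditions}

Call a derivation \emph{strict} if a free variable occurs twice in the term of a
judgement only when that judgement is the conclusion of (Cntr) and the premise
of ($\fm$i), both on that variable.

\begin{prop}\label{p-nec}
Let $\Gamma\vdash M:C$ be derivable, where $M$ has no type abstraction. Then $M$
has a correct labelling with $\tau(M)\le C$ in which the free variables are
declared as in $\Gamma$. If the derivation is strict, so is the labelling.
\end{prop}

The proofs of this proposition and of the next two lemmas are in
Appendix~\ref{s-proofs}. Proposition~\ref{p-nec} is all that the lower bounds
need. For a converse in the propositional case, we make sharing explicit.

A \emph{let-term} is an untyped term in which some redexes $(\la y.t)u$ are
marked. These are its \emph{lets}. The variable $y$ of a let must occur exactly
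twice, and every other variable at most once. The \emph{unfolding} $\unf P$ of a
let-term $P$ sends a let $(\la y.t)u$ to $\unf t[\unf u/y]$ and commutes with the
other constructions. For typing and labelling, the marks are ignored.

\begin{lem}\label{l-expand}
If $\Gamma\vdash M:C$ in propositional LAL, then $\Gamma\vdash P:C$ has a strict
derivation for some let-term $P$ with $\unf P=M$. Moreover $|P|\le 4|\unf P|$
for every let-term $P$.
\end{lem}

\begin{lem}[Boxing]\label{l-box}
Let $P$ be a let-term with a strict propositional labelling. Let $\Gamma$ give
its free variables their declared types, and let $\tau(P)\le C$. Then
$\Gamma\vdash\unf P:C$.
\end{lem}

Together these three statements give:

\begin{theo}\label{t-char}
An untyped term is typable in propositional LAL if and only if it is the
unfolding of a let-term that has a strict propositional labelling.
\end{theo}

\section{Solving the propositional constraints}

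A labelling may use arbitrarily many levels, and its types may be exponentially
large. We remove both sources of growth.

\begin{lem}\label{l-small}
If a let-term $P$ with $n$ lets has a strict propositional labelling, then it
has one in which all words have length at most $n$ and at most $|P|+1$ distinct
cores occur, including the words and cores inside types.
\end{lem}
\begin{proof}
Let $K$ be the set of depths of the let variables, so $|K|\le n$. For $j\ge0$
define $E_j$ on types by $E_j(\alpha)=\alpha$, $E_j(A\fm B)=E_j(A)\fm E_j(B)$
and, for a modality $\mu$,
\[
E_j(\mu A)=\begin{cases}\mu E_{j+1}(A)&\text{if } j\in K,\\
E_{j+1}(A)&\text{otherwise.}\end{cases}
\]
For a word $s$ let $E_0(s)$ keep the letters at the levels in $K$. Then
$E_0(sA)=E_0(s)E_{|s|}(A)$, and $E_0$ preserves $\le$. Replace $s_u$ by
$E_0(s_u)$, $\tau(u)$ by $E_0(\tau(u))$, and $A_x$ by $E_{d(x)}(A_x)$. Local
typing is preserved.

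The new depth of $u$ is $d'(u)=|K\cap[0,d(u))|$. It is a monotone function of
$d(u)$, so bracketing is preserved. A level $k\in K$ becomes the level
$k'=|K\cap[0,k)|$, and $d(u)>k$ if and only if $d'(u)>k'$. So the new
$k'$-active nodes and $k'$-exits are the old $k$-active nodes and $k$-exits, and
the strict bang condition is preserved. The initial $\bs$ of the type of a let
variable $y$ is kept, since $d(y)\in K$. All words now have length at most $n$.

Next let $\mathcal F$ be the set of arrow cores used by the local typing
clauses, one for each node. Fix an atom $o$. Define $\widehat{wF}=w\widehat F$,
where $\widehat F=\widehat A\fm\widehat B$ if $F=A\fm B$ belongs to
$\mathcal F$, and $\widehat F=o$ otherwise. This map keeps the word of each
type, preserves $\le$, and commutes with the arrows of the clauses. Applying it
to all types gives the required labelling.
\end{proof}

\begin{prop}\label{p-innp}
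Problem~\ref{p-prop} is in NP.
\end{prop}
\begin{proof}
Guess a let-term $P$ with $|P|\le4|M|$ and a labelling as in
Lemma~\ref{l-small}. Store the distinct cores in a table, where an arrow is
given by two words and two references to earlier entries. This takes polynomial
space, and the conditions can be checked in polynomial time. To test
$\unf P=M$, unfold $P$ from the leaves up, and reject as soon as a result is
larger than $M$. This is sound because lets erase nothing. Theorem~\ref{t-char}
concludes.
\end{proof}

Once the lengths of all words are fixed, the constraints on letters are
implications and unit clauses, as in \cite{ABT06}, so a least solution can be
computed if there is any. The next section shows that choosing the lengths is
hard.

\section{From constraints to terms}

\subsection{Assembling terms}

Both reductions produce a list of terms, called \emph{components}, and a list of
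pairs of terms $u\sim v$, called \emph{links}. The \emph{assembled term} is
\[ (\cdots((r)t_1)\cdots)t_n . \]
Here $r$ is a fresh variable. The $t_i$ are the components and, for each link
$u\sim v$, the two terms $(e)u$ and $(e)v$, where $e$ is a fresh variable for
that link. In system F all the $t_i$ will have a fixed atomic type $o$.

\begin{lem}\label{l-assemble}
Give a type to each free variable of the components and links, and treat its
occurrences as separate variables of that type. If each component then has type
$o$, and the two sides of each link have a common type, the assembled term is
typable.
\end{lem}
\begin{proof}
Give $e$ the type $A\fm o$, where $A$ is the common type of its link, and give
$r$ the type $o\fm\cdots\fm o$. This types the assembled term with its free
occurrences named apart. Apply ($\pa$\,i), putting $\bs$ on all variables, and
then (Cntr).
\end{proof}

For the converse direction, consider a correct labelling. Let $\ell(u)$ be the
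length of the word of $\tau(u)$. Write $u\approx v$ if $\ell(u)=\ell(v)$ and
$\tau(u),\tau(v)$ have the same core. By local typing,
\[ d((u)v)=\ell(u),\qquad d(\la x.t)=\ell(\la x.t). \]
In particular, a $k$-active abstraction has depth $>k$.

\begin{lem}\label{l-facts}
In a correct labelling of an assembled term, the following hold for all $k$.
\begin{enumerate}
\item For applications $(g)u$ and $(g)v$ of the same variable, $u\approx v$ and
$(g)u\approx(g)v$. In particular, $u\approx v$ for each link $u\sim v$.
\item If $(u)v$ is $k$-active, $\ell(u)\le k$ and $u\approx\la x.t$, then $t$ is
$k$-active.
\item If $g,a$ are distinct free variables and $(g)a$ is $k$-active, then
$\ell(g)\le k$.
\item Let $p,q$ be distinct free variables, with $q$ occurring in $t$. Then
$\la z.((p)z)t$ is not $k$-active.
\item If $g\approx\la x.((c)x)x$, then the core of $\tau(g)$ is $A\fm B$, where
the word of $A$ contains $\bs$.
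\end{enumerate}
\end{lem}
\begin{proof}
1. Both applications have depth $\ell(g)$ and use the core of $\tau(g)$ as their
arrow.

2. We have $\tau((u)v)=sB$ and $\tau(t)\le s'B$ with $|s|=|s'|\le k$. The letter
at level $k$ belongs to $B$, so it is $\bs$ in $s'B$ too.

3. Otherwise $(g)a$ has depth $>k$, and has the different $k$-exits $g$ and $a$.

4. Otherwise the abstraction has depth $>k$. By bracketing, so do the two
applications above $z$. Hence $p$ is a $k$-exit. As $q$ has depth $0$, another
$k$-exit contains $q$. This contradicts the bang condition.

5. The variable $x$ is unshared and occurs twice, and $A=A_x$.
\end{proof}

\subsection{Encoding boolean constraints}

Let $\varphi$ be a formula in conjunctive normal form, with each clause written
using binary disjunctions. Let $I=\la z.z$. We use free variables $a,b,c,p$, two
free variables $g_Y,m_Y$ for each boolean variable $Y$, and a free variable $h$
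for each occurrence of a disjunction. Define
\[
\code Y=(g_Y)a,\qquad \code{\neg Y}=(m_Y)I,\qquad
\code{\psi_1\vee\psi_2}=((h)a)I .
\]
The term $M_\varphi$ is assembled from a component $(b)\code\psi$ for each clause
$\psi$ and from the following links:
\begin{align}
b&\sim\la x.((c)x)x, \label{k-root}\\
m_Y&\sim\la y.\la z.((p)z)((g_Y)y) &&\text{for each } Y, \label{k-var}\\
(h)a&\sim\la y.\code{\psi_1} &&\text{for each } \psi_1\vee\psi_2, \label{k-left}\\
h&\sim\la w.\la y.(\la v.y)\code{\psi_2} &&\text{for each } \psi_1\vee\psi_2. \label{k-right}
\end{align}
Its size is linear in that of $\varphi$. Each occurrence $\psi$ of a subformula
of a clause has its own occurrence of $\code\psi$, in a component or on the right
of (\ref{k-left}) or (\ref{k-right}). This is the occurrence meant below.

\begin{prop}\label{p-sat}
$M_\varphi$ is typable in propositional LAL if and only if $\varphi$ is
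satisfiable.
\end{prop}
\begin{proof}
Suppose that $M_\varphi$ is typable, and take a correct labelling by
Proposition~\ref{p-nec}. By (\ref{k-root}) and Lemma~\ref{l-facts}.5, the
argument type of $b$ has a letter $\bs$ at some position $i$ of its word. Put
$k=\ell(b)+i$. Then $\code\psi$ is $k$-active for every clause $\psi$.

Let $Y$ be true when $\ell(g_Y)\le k$. We show by induction on $\psi$ that if
$\code\psi$ is $k$-active, then $\psi$ is true.
\begin{itemize}
\item For $\psi=Y$ this is Lemma~\ref{l-facts}.3.
\item Let $\psi=\neg Y$. If $\ell(m_Y)\le k$, then (\ref{k-var}) and
Lemma~\ref{l-facts}.2 make $\la z.((p)z)((g_Y)y)$ $k$-active, against
Lemma~\ref{l-facts}.4. So $\ell(m_Y)>k$. In (\ref{k-var}) the node $(g_Y)y$ has
depth $\ell(g_Y)$, and $y$ has depth $\ell(m_Y)$. Bracketing gives
$\ell(g_Y)\ge\ell(m_Y)>k$, so $Y$ is false.
\item Let $\psi=\psi_1\vee\psi_2$. If $\ell((h)a)\le k$, then $\code{\psi_1}$ is
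$k$-active by (\ref{k-left}) and parts 1 and 2 of Lemma~\ref{l-facts}. Otherwise
$\code\psi$ has depth $>k$, and $(h)a$ is $k$-active by (P). Then
$\ell(h)\le k$ by part 3. By (\ref{k-right}) and part 2,
$\la y.(\la v.y)\code{\psi_2}$ is $k$-active, so it has depth $>k$. Its body has
depth $>k$ by bracketing. Two uses of (P) show that $\code{\psi_2}$ is
$k$-active.
\end{itemize}
So every clause is true.

Conversely, fix a satisfying assignment. We check the hypotheses of
Lemma~\ref{l-assemble}. Let $D=o\fm o$. The closed term $I$ has the types $D$,
$\bs D$ and $\pa D$. Put
\[
a:\pa D,\qquad p:\pa(o\fm D\fm o),\qquad b:\bs D\fm o,\qquad
c:\bs D\fm\bs D\fm o .
\]
Both sides of (\ref{k-root}) have type $\bs D\fm o$. We type the other variables
so that $\code\psi$ always has type $\pa D$, and has type $\bs D$ when $\psi$ is
true. The components then have type $o$. We use Lemma~\ref{l-coerce} freely.

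\emph{$Y$ is true.} Put $g_Y:\pa D\fm\bs D$ and $m_Y:\pa D\fm\pa D$. Then
$\code Y:\bs D$ and $\code{\neg Y}:\pa D$. With $u:\bs D$, rule ($\pa$\,i) gives
$\la z.((p)z)u:\pa D$. Cutting $u$ with $(g_Y)y$, for $y:\pa D$, gives the right
side of (\ref{k-var}) the type of $m_Y$.

\emph{$Y$ is false.} Put $g_Y:\pa(D\fm D)$ and $m_Y:\bs(D\fm D)$. One box rule
gives each of $\code Y:\pa D$ and $\code{\neg Y}:\bs D$. Both sides of
(\ref{k-var}) have type $\pa(D\fm D)$, the right side by ($\pa$\,i).

\emph{$\psi=\psi_1\vee\psi_2$, where $\psi_1$ is true or $\psi$ is false.} Let
$\mu=\bs$ in the first case and $\mu=\pa$ in the second. Then
$\code{\psi_1}:\mu D$. Put $h:\pa D\fm\bs D\fm\mu D$, so that $\code\psi:\mu D$.
Both sides of (\ref{k-left}) have type $\bs D\fm\mu D$. With $y:\bs D$ and
$v:\pa D$, the right side of (\ref{k-right}) has the type of $h$.

\emph{$\psi=\psi_1\vee\psi_2$, where $\psi_1$ is false and $\psi_2$ is true.} Put
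$h:\pa D\fm\bs(D\fm D)$. The box rules give
\begin{gather*}
u:\bs(D\fm D)\vdash(u)I:\bs D,\qquad u:\pa D\vdash\la y.u:\pa(D\fm D),\\
u:\bs D\vdash\la y.(\la v.y)u:\bs(D\fm D).
\end{gather*}
Cut $u$ with $(h)a$, $\code{\psi_1}$ and $\code{\psi_2}$ respectively. The first
cut gives $\code\psi:\bs D$. The second gives (\ref{k-left}) the common type
$\pa(D\fm D)$. The third gives the right side of (\ref{k-right}) the type
of $h$.
\end{proof}

Propositions \ref{p-innp} and \ref{p-sat} yield our first main result.

\begin{theo}\label{t-np}
Typability in propositional LAL is NP-complete.
\end{theo}

The derivations just built have at most two nested boxes. They also erase to a
simple typing that does not depend on the assignment. So the problem stays
NP-hard when the nesting of boxes is bounded by two and a simple typing is given.

\subsection{Constraints on words}

A \emph{word system} is a finite set of inequations $U\le V$, where $U$ and $V$
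are concatenations of unknowns and of the letters $\bs,\pa$. The unknowns range
over $\{\bs,\pa\}^*$. An equation abbreviates two inequations. The constraint
$|U|=|V|$ abbreviates $U\le Z$, $V\le Z$ with $Z$ fresh.

A nonempty word is \emph{primitive} if it is not a power of a shorter word. The
words that commute with a primitive word are exactly its powers \cite{Lot83}.

\begin{lem}\label{l-words}
Solvability of polynomial equations over $\mathbb N$ reduces to solvability of
word systems.
\end{lem}
\begin{proof}
Represent a number by any word of that length. Linear equations are then length
constraints. We follow J.~Robinson's idea of obtaining multiplication from the
least common multiple of consecutive numbers \cite{Rob49}. Given an unknown $N$,
of length $n$, consider
\begin{gather*}
P\pa=\pa P,\quad Q\bs=\bs Q,\quad |P|=|Q|=|N|,\quad U=\bs P,\quad V=\pa\bs Q,\\
XU=UX,\quad YV=VY,\quad X=\bs X',\quad Y=\pa Y',\quad Y'\le X'.
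\end{gather*}
The first line says that $U=\bs\pa^n$ and $V=\pa\bs^{n+1}$. Both words are
primitive. So $X$ and $Y$ are nonempty powers of $U$ and $V$, and their common
length $L$ is a multiple of $n+1$ and of $n+2$.

The letter $\bs$ occurs in $X$ exactly at the multiples of $n+1$, and $\pa$
occurs in $Y$ exactly at the multiples of $n+2$. Hence $Y'\le X'$ holds if and
only if no common multiple lies strictly between $0$ and $L$. So the system is
solvable for every $N$, and forces $L=(n+1)(n+2)$. With linear equations this
defines squaring. Multiplication follows from $2xy+x^2+y^2=(x+y)^2$.
\end{proof}

Undecidability of word systems also follows from Gambhir's recent theorem that
word equations with length equalities are undecidable \cite{Gam26}. The order on
letters is what allows the short proof above.

Our terms will force a word to contain $\bs$, or to avoid it, but will not fix
its length. We therefore remove the letters from a word system $S$. Define $S'$
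as follows, with new unknowns $X_\ep,X_{\bs},X_{\pa}$.
\begin{itemize}
\item Replace the letters by $X_{\bs}$ and $X_{\pa}$, and add
$X_{\bs}\le X_{\pa}$.
\item For each unknown $X$ of $S$, add $X'X_{\bs}X_{\pa}=X_{\bs}X_{\pa}X'$ and
$|X'|=|XX|$, with $X'$ fresh.
\item Name the partial products by fresh unknowns, and the empty product by
$X_\ep$, so that each constraint has the form $X\le Y$ or $Z=XY$.
\item Add $Y=X_\ep Y$ for every unknown $Y$.
\end{itemize}

\begin{lem}\label{l-scale}
If $S$ is solvable, then $S'$ has a solution with $X_\ep=\ep$, $X_{\bs}=\bs$ and
$X_{\pa}=\pa$. If $S'$ has a solution in which $X_{\bs}$ contains $\bs$ and
$X_{\pa}$ does not, then $S$ is solvable.
\end{lem}
\begin{proof}
For the first claim take $X'=(\bs\pa)^{|X|}$.

For the second, let $n=|X_{\bs}|=|X_{\pa}|$, and choose $i<n$ with
$X_{\bs}[i]=\bs$. The word $X_{\bs}X_{\pa}$ is primitive: a shorter root would
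have length at most $n$, so it would be a suffix of $X_{\pa}=\pa^n$. Hence $2n$
divides $|X'|=2|X|$, and $n$ divides $|X|$, for each unknown $X$ of $S$.

On words whose length is a multiple of $n$, keep only the letters at positions
congruent to $i$ modulo $n$. This map preserves concatenation and $\le$, and
sends $X_{\bs}$ to $\bs$ and $X_{\pa}$ to $\pa$. It therefore gives a solution
of $S$.
\end{proof}

\subsection{Encoding word constraints}

Let $T=o\to o$. For each unknown $X$ of $S'$ take a free variable $g_X$ of type
$T\to o$. We write $g_\ep,g_{\bs},g_{\pa}$ for those of $X_\ep,X_{\bs},X_{\pa}$.
Take also $c:T\to T\to o$, $p:o\to o\to o$ and $q:o$. For each constraint
$Z=XY$, take a free variable $f$ of type
\[ \forall\beta.(\beta\to o)\to(\beta\to o)\to o. \]
The system F term $M_S$ is assembled from the following components and links:
\begin{align}
&(g_\ep)\la z^o.(g_\ep)\la {z'}^o.z, \label{w-eps}\\
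&g_{\bs}\sim\la x^T.((c)x)x, \label{w-bang}\\
&(g_{\pa})\la z^o.((p)z)q, \label{w-par}\\
&(((f)T)g_\ep)g_X\quad\text{and}\quad(((f)T)g_Y)g_Z &&\text{for each } Z=XY, \label{w-cat}\\
&g_X\sim\la x^T.(g_Y)x &&\text{for each } X\le Y. \label{w-le}
\end{align}
It is $\beta$-normal and has no type abstraction. Component (\ref{w-eps}) is the
body of one of Kierstead's terms.

\begin{prop}\label{p-undec}
$M_S$ is typable in second-order LAL if and only if $S$ is solvable.
\end{prop}
\begin{proof}
Suppose that $M_S$ is typable, and take a correct labelling by
Proposition~\ref{p-nec}. The core of $\tau(g_X)$ has the form $w_XF_X\fm B_X$,
where $F_X$ is a core. We show that $X\mapsto w_X$ is a solution of $S'$ as in
the second part of Lemma~\ref{l-scale}. We write $w_\ep,w_{\bs},w_{\pa}$ for the
words of the three special unknowns.

In (\ref{w-eps}), the abstraction of $z$ is an argument of $g_\ep$, so it has
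depth $\ell(g_\ep)+|w_\ep|$. The inner application has depth $\ell(g_\ep)$ and
lies on the path to $z$. Bracketing gives $w_\ep=\ep$.

By (\ref{w-bang}) and Lemma~\ref{l-facts}.5, $w_{\bs}$ contains $\bs$. By
Lemma~\ref{l-facts}.4, the word of the argument in (\ref{w-par}) contains no
$\bs$. Neither does the word of its required type, which ends with $w_{\pa}$.

Consider a constraint $Z=XY$. The declared type of its variable $f$ has the form
\[
u_0\,\forall\beta.\,u_1\bigl(u_2(a\beta\fm B_1)\fm u_3(u_4(b\beta\fm B_2)\fm B_3)\bigr),
\]
where $u_0,\dots,u_4,a,b$ are words and the $B_i$ erase to $o$. Let $v$ and $v'$
be the words of the types substituted for $\beta$ in the two components
(\ref{w-cat}). An argument has the same core as its required type, so
\[ w_\ep=av,\qquad w_X=bv,\qquad w_Y=av',\qquad w_Z=bv'. \]
As $w_\ep=\ep$, we get $a=v=\ep$, and hence $w_Z=w_Xw_Y$. Local typing also
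gives $\ell(g_\ep)=|u_0u_1u_2|=\ell(g_Y)$. Every unknown $Y$ has a constraint
$Y=X_\ep Y$, so all the numbers $\ell(g_Y)$ are equal.

Consider a constraint $X\le Y$. In (\ref{w-le}) we have $A_x=w_XF_X$. The
abstraction has a stack $s$ of length $\ell(g_X)$, and the application has a
stack $s'$ of length $\ell(g_Y)$. Local typing gives $sw_XF_X\le s'w_YF_Y$. As
$|s|=|s'|$, we get $w_X\le w_Y$. So $S$ is solvable by Lemma~\ref{l-scale}.

Conversely, let $X\mapsto w_X$ be a solution of $S'$ as in the first part of
Lemma~\ref{l-scale}. With $D=o\fm o$, put
\begin{gather*}
g_X:w_XD\fm o,\qquad c:\bs D\fm\bs D\fm o,\qquad p:\pa(o\fm o\fm o),\qquad q:\pa o,\\
f:\forall\beta.(\beta\fm o)\fm(w_X\beta\fm o)\fm o\quad\text{for the constraint } Z=XY.
\end{gather*}
We check the hypotheses of Lemma~\ref{l-assemble}. Component (\ref{w-eps}) is
typed without boxes, and (\ref{w-par}) with one use of ($\pa$\,i). The components
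(\ref{w-cat}) are typed by instantiating $\beta$ with $D$ and with $w_YD$. Both
sides of (\ref{w-bang}) have type $\bs D\fm o$. Both sides of (\ref{w-le}) have
type $w_XD\fm o$, by Lemma~\ref{l-coerce}.
\end{proof}

Solvability of polynomial equations over $\mathbb N$ is complete for the
recursively enumerable sets \cite{Mat93}, and derivations can be enumerated.
Lemma~\ref{l-words} and Proposition~\ref{p-undec} thus give our second main
result.

\begin{theo}\label{t-undec}
Whether a system F term has a decoration in LAL is undecidable, and complete for
the recursively enumerable sets. This holds already for closed $\beta$-normal
terms without type abstraction.
\end{theo}

The proof reads a solution of $S'$ off the types of the variables $g_X$. So no
computable function of $|M|$ bounds the length of the words needed to decorate
$M$. In the propositional case a linear bound holds, by Lemmas~\ref{l-expand}
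and~\ref{l-small}.

\appendix
\begin{center}APPENDIX\end{center}
\section{Proofs}\label{s-proofs}

\begin{proof}[Proof of Proposition \ref{p-nec}]
We use induction on the derivation. The cases (Id) and (Weak) are immediate, and
the last rule cannot be ($\forall$i).

\emph{Rules ($\fm$i), ($\fm$e) and ($\forall$e).} Keep the labels of the
premises and give the new root the stack $\ep$. Local typing at the root follows
from the induction hypothesis, and the bang condition does not concern a node of
depth $0$. In ($\fm$i) the variable has depth $0$ before and after it is bound.
So no exit changes, and bracketing for this variable is trivial.

\emph{Rule (Cntr).} The variables $x_1,x_2$ have the same declared type $\bs A$
and depth $0$, so the labels survive the renaming. Equal exits stay equal. The
contraction condition holds for $x$. Any other variable that is unshared after
the renaming was unshared before it.

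\emph{Box rules.} Let $\mu$ be the modality put on the result. Prefix $\mu$ to
the stack of every node, and to the type $\tau$ of every node and bound variable.
The declared type of a free variable receives a letter $\mu'\le\mu$ from the
rule, so local typing is preserved. All depths increase by one, except those of
free variables, which stay $0$. Bracketing and the contraction condition are
preserved.

The bang condition at level $k+1$ is the old condition at level $k$. At level
$0$, nodes are active only if $\mu=\bs$. The $0$-exits are the occurrences of
free variables, and in ($\bs$\,i) there is at most one free variable.

\emph{Rule (Cut), with conclusion $M[N/x]$.} If $x$ does not occur in $M$, keep
the labelling of $M$. Otherwise $N$ has no type abstraction, and we put a copy of
its labelling at each occurrence of $x$. Since $\tau(N)\le A_x$, local typing is
preserved. The substitution captures nothing, so bracketing is preserved.

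The bang condition is unchanged inside the copies of $N$. Let $u$ be a
$k$-active node of $M$ of depth $>k$. As $d(x)=0$, every occurrence of $x$ below
$u$ lies in a $k$-exit of $u$. So nothing changes if $u$ has no $k$-exit.
Otherwise its $k$-exits are occurrences of one term $t$, and there are three
cases.
\begin{itemize}
\item If $t\ne x$, the new exits are occurrences of $t[N/x]$, at the same
positions.
\item If $t=x$ and $d(N)\le k$, the new exits are copies of $N$.
\item If $t=x$ and $d(N)>k$, then $N$ is a node, and it is $k$-active by
repeated use of (P). The new exits are the $k$-exits of the copies of $N$. They
are equal by the induction hypothesis for $N$.
\end{itemize}

For the contraction condition, let $y$ be unshared and occur at least twice in
$M[N/x]$. If it occurs at least twice in $M$, or in one copy of $N$, then it is
unshared there and the induction hypothesis applies. Otherwise $y$ is free in
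$N$, and $x$ occurs at least twice in $M$. As $y$ is unshared, $N$ is the
variable $y$, and $x$ is unshared in $M$. So the word of $A_x$ contains $\bs$.
Since $A_y\le A_x$, so does the word of $A_y$.

\emph{Strict derivations.} Here the variable of a rule ($\bs$\,i) or (Cut) occurs
at most once in the term of its premise. The cases above then give at most one
exit. A variable with two occurrences comes from (Cntr) and is bound at once. So
its declared type begins with $\bs$, and no later rule changes it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-expand}]
We build $P$ by induction on the derivation. Every rule but (Cntr) is applied
unchanged to the let-terms of its premises. For (Cut) this gives a let-term,
because the cut variable occurs at most once, and unfolding commutes with
substitution.

For (Cntr), let $P_0$ be the let-term of the premise. If at most one of
$x_1,x_2$ occurs in $P_0$, apply the rule unchanged. Otherwise take the let
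$(\la y.P_0[y/x_1,y/x_2])x$, and type it by (Cntr), ($\fm$i), (Id) and ($\fm$e).
The resulting derivation is strict.

For the size, let $P$ have $a$ unmarked applications, $b$ unmarked abstractions
and $n$ lets. It has $a+n+1$ leaves, and $2n$ of them are let variables. So
$n\le a+1$ and $|P|=2a+b+1+3n$. Lets erase nothing, so $\unf P$ has at least $a$
applications and $b$ abstractions. Hence $|\unf P|\ge2a+b+1\ge n$, and
$|P|\le4|\unf P|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-box}]
We use induction on the pair $(|P|,d(P))$, ordered lexicographically. If $P$ is a
variable, apply (Id) and Lemma~\ref{l-coerce}. Note that the application and the
abstraction of a let have the same depth, by local typing.

\emph{The root is a node of depth $0$.} By Lemma~\ref{l-coerce} it suffices to
derive the type $\tau(P)$. For an unmarked application, apply the induction
hypothesis to the children with their required types, and then ($\fm$e). For an
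abstraction, its variable has depth $0$, so the body is strictly labelled with
this variable free. Apply the induction hypothesis, (Weak) if needed, and
($\fm$i).

For a let $(\la y.t)u$, local typing gives $\tau(t)\le\tau(P)$ and
$\tau(u)\le A_y$. Name the two occurrences of $y$ apart, and apply the induction
hypothesis to $t$ and $u$. Since $A_y$ begins with $\bs$, we conclude by (Cntr)
and (Cut).

\emph{The root has positive depth.} Let $u_1,\dots,u_n$ be its $0$-exits, and
write $P=v[u_1/x_1,\dots,u_n/x_n]$ with fresh variables $x_i$. All nodes of $v$
have positive depth, and its free variables are exactly the $x_i$. No variable
bound in $v$ is free in a $u_i$: it has positive depth, so it is not $u_i$
itself, and bracketing forbids the node $u_i$ on the path to it. No let has its
application in $v$ and its abstraction in a $u_i$. So $v$ and the $u_i$ are
let-terms, the $u_i$ are strictly labelled, and
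$\unf P=\unf v[\unf{u_1}/x_1,\dots,\unf{u_n}/x_n]$.

The required type of $u_i$ begins with the stack of its parent, so it has the
form $\mu_iA_i$ with $\mu_i$ a modality. Likewise $C=\mu C'$. Label $v$ by
declaring $x_i$ with type $A_i$, and by deleting the first letter from the stack
and the type $\tau$ of each node and bound variable. Local typing, bracketing
and the strict contraction condition are preserved, and $\tau(v)\le C'$. The
$k$-exits of a node of $v$ are its old $(k+1)$-exits, with $x_i$ in place of
$u_i$. So the strict bang condition is preserved too.

We have $|v|\le|P|$, $d(v)<d(P)$ and $|u_i|<|P|$. The induction hypothesis gives
\[
x_1:A_1,\dots,x_n:A_n\vdash\unf v:C'
\qquad\text{and}\qquad
\Gamma_i\vdash\unf{u_i}:\mu_iA_i,
\]
where the $\Gamma_i$ partition $\Gamma$. We now derive
\[ x_1:\mu_1A_1,\dots,x_n:\mu_nA_n\vdash\unf v:\mu C'. \]
If $\mu=\pa$, this is an instance of ($\pa$\,i). If $\mu=\bs$, the root of $P$ is
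$0$-active, so $n\le1$ by the strict bang condition. By (P) all nodes of $v$ are
$0$-active in $P$, so $\mu_1=\bs$ if $n=1$, and ($\bs$\,i) applies. In both cases
$n$ uses of (Cut) give $\Gamma\vdash\unf P:C$.
\end{proof}

\end{document}
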